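\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[An adiabatic theorem for interacting quantum fields]{An adiabatic theorem without gap for interacting quantum fields}
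\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $P(\phi)_2$ field on a two-dimensional spacetime whose metric changes slowly, on a scale $T$, from one static metric to another. We prove that the energy density created from the vacuum is at most $CT^{-2}$. If the initial metric is flat, no local operation can extract more energy than $CT^{-1}$ from the final state. The constant $C$ depends neither on the volume nor on the polynomial $P$. In this sense the adiabatic limit of the vacuum is a ground state at every coupling, including critical points and phase coexistence. No mass gap is assumed.

The proof rests on a quantum version of the dominant energy condition, which we establish for all $P(\phi)_2$ models with the constant of the free massless field. We also bound the energy of adiabatically evolved thermal states, and show that the evolved vacuum satisfies a microlocal Hadamard condition.
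\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A time-dependent gravitational field creates particles. It is a basic expectation of quantum field theory on curved spacetimes that the effect disappears when the metric varies slowly, whatever the interactions are: the vacuum should follow the geometry. For free Klein-Gordon fields this was proved by Drago and G\'erard \cite{DG}, through a symplectic version of the adiabatic theorem of \cite{ASY}. Their general result requires a mass gap, and they treat vanishing masses and thermal states when the equation separates into modes. Both arguments take place in the classical phase space, so they depend on the linearity of the field equation.

For interacting systems of large volume the usual adiabatic theorems, including the gapless one of \cite{AE}, give errors which are not uniform in the volume. Uniform results are known for lattice systems with a spectral gap \cite{BDF,HT}, and for weak perturbations of lattice fermions with decaying correlations \cite{GLMP}. Without a gap, adiabaticity may really fail in low dimensions \cite{PG}. In the $P(\phi)_2$ models, which have phase transitions \cite{GJS}, a volume independent gap cannot be expected in general. Their dynamics with time-dependent coefficients was studied in \cite{Di,Sch}.

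In this paper we prove the adiabatic theorem for a slowly varying metric in {\em every} $P(\phi)_2$ model. According to Thm. \ref{adiab}, if the metric varies on a scale $T$, the energy densities above the ground state satisfy
\[
\varepsilon_{\rm final}\leq C(\varepsilon_{\rm initial}+T^{-2}),
\]
where $C$ is determined by the geometry alone. The estimate is uniform in the volume, the mass and the coupling constants. To our knowledge it is the first adiabatic theorem for an interacting quantum field which holds at all couplings and uses no information on the spectrum.

The gap is replaced by relativistic causality. Hawking \cite{Ha} showed that classical matter obeying the dominant energy condition cannot be created from nothing, and Zel'dovich and Pitaevskii \cite{ZP} observed that particle creation is possible because quantum fields violate this condition. We bound the violation (Thm. \ref{qei}) and then follow Hawking's argument.

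Bounds of this type are called quantum energy inequalities, and Thm. \ref{qei} is of independent interest. State independent inequalities are known for free fields, for two-dimensional conformal theories \cite{Fl,FH}, and for two integrable models, the massive Ising model \cite{BCF} and the sine-Gordon model \cite{FC}. We know of no earlier one for polynomial interactions. We borrow from Flanagan \cite{Fl} the idea of making the weight constant by a diffeomorphism, and from Guerra, Rosen and Simon \cite{GRS} the lower bound on the vacuum energy for a variable coupling. The new step is to {\em change the metric in the future of a Cauchy surface} so that the energy flux under study becomes a conserved quantity. This gives the interacting lower bounds the full conformal symmetry of the free massless field.

The method is limited to two dimensions and to variations of the metric. It does not cover an independent variation of the polynomial $P$. It does not say which vacuum is reached when there are several, and it does not identify the adiabatic limit of a thermal state.

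Sect. \ref{sec2} collects the facts about $P(\phi)_2$ models that we use. Sect. \ref{sec3} formulates the problem and states the two main theorems, which are proved in Sect. \ref{sec4}. Thermal states and the Hadamard condition are treated in Sect. \ref{sec5}.

\subsection{Notation}

- $\bS_L=\rr/L\zz$ and $\bS=\bS_{2\pi}$. The group of orientation preserving smooth diffeomorphisms of $\bS$ is $\Diff_+(\bS)$.

- scalar products are antilinear on the left. The notation $(\psi|A\chi)$ is also used when $A$ is a sesquilinear form, and $\langle A\rangle_\psi=(\psi|A\psi)$.

- the subscripts $t,x,\lambda$ denote partial derivatives.

- on polynomials in $\lambda$ we set $D=2+\frac1{4\pi}\p_\lambda^2$, and $\ell^D=\e^{D\ln\ell}$ for $\ell>0$.

\section{Interacting quantized Klein-Gordon fields}\label{sec2}

The facts (F1) to (F5) below are standard. General references are \cite{GJ,Si}.

\subsection{Fields on the circle}

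Let $\cH$ be the bosonic Fock space over $\ell^2(\zz)$ and $H_0={\rm d}\Gamma(\omega)$, where $\omega_k=|k|$ for $k\neq0$ and $\omega_0=1$. The field is
\[
\phi(x)=\sum_{k\in\zz}(4\pi\omega_k)^{-\frac12}\big({\rm a}_k\e^{\ii kx}+{\rm a}_k^*\e^{-\ii kx}\big),\quad x\in\bS,
\]
and $\varpi(x)$ is its conjugate momentum. We identify $\cH$ with $L^2(d\mu)$, where $\mu$ is the Gaussian law of $\phi$. We set $\cD=\bigcap_k\Dom H_0^k$ and denote by $\cD_0\subset\cD$ the polynomials in finitely many Fourier modes of $\phi$.

For $a\in C^\infty(\bS)$ the chiral kinetic energies are
\[
K_\pm(a)=\frac14\int_\bS a\,\wick{(\varpi\pm\phi_x)^2}\,dx-\frac1{48\pi}\int_\bS a\,dx,
\]
with normal ordering of the nonzero modes. They are bounded relative to $H_0$, both as operators and as forms. The massless Hamiltonian $K=K_+(1)+K_-(1)$ equals $H_0-\frac12\phi_0^2$ up to a constant, where $\phi_0=(2\pi)^{-\frac12}\int\phi\,dx$. It satisfies
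\begin{equation}\label{chiral}
\ii[K,K_\pm(a)]=\mp K_\pm(a_x).
\end{equation}

Wick powers of $\phi$ are defined by subtracting the singularity $-\frac1{2\pi}\ln|x-y|$ of the covariance. This differs from the Fock ordering by a finite change of lower order coefficients. We fix $n\geq2$ and denote by $\cW$ the real polynomials $W(x,\lambda)$ in $\lambda$ of degree at most $2n$, with coefficients in $L^\infty(\bS)$. The subset $\cW_+$ consists of those for which the coefficient of $\lambda^{2n}$ is bounded below by a positive constant. We set
\[
V(W)=\int_\bS\wick{W(x,\phi(x))}\,dx .
\]

\subsection{Hamiltonians}

We use Nelson's estimates and the theory of hypercontractive semigroups \cite{SHK,Si,GJ} in the following form.

\smallskip
(F1) For $W\in\cW$ and $p<\infty$, the norms $\|V(W)\|_{L^p(d\mu)}$ and $\|V(W)(H_0+1)^{-n}\|$ are bounded by a constant times the $L^2$ norm of the coefficients of $W$. For $W\in\cW_+$, $\int\e^{-V(W)}d\mu$ is bounded in terms of the sup norm of the coefficients and the lower bound of the leading one.

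\smallskip
(F2) Let $F$ be real, with $F$ and $\e^{-F}$ in $L^p(d\mu)$ for all $p<\infty$. Then $H_0+F$ is essentially selfadjoint on $\cD\cap\Dom F$, and bounded below in terms of an $L^p$ norm of $\e^{-F}$. Its ground state is simple and its eigenvectors belong to $L^4(d\mu)$.

\smallskip
For $W\in\cW_+$ we set $H(W)=K+V(W)$. Fact (F2) applies to $F=V(W)-\frac12\phi_0^2$. Indeed $F=V(W-\frac12\lambda^2)+\frac12R$, where $R$ is the sum of the Wick squares of the nonzero modes, and $\e^{-R}$ lies in all $L^p$. For $W'\in\cW$ and small $\delta>0$ the same argument shows that $H(W)-\delta H_0-\delta|V(W')|$ is bounded below. Hence
\begin{equation}\label{first}
H_0+|V(W')|\leq C(H(W)+C),
\end{equation}
locally uniformly for the sup norm of the coefficients.

It follows that the form domain $\cQ$ of $H(W)$ does not depend on $W\in\cW_+$. The space $\cD$ is dense in $\cQ$, and $K_\pm(a)$, $V(W')$ belong to $B(\cQ,\cQ^*)$. Moreover $\e^{-\beta H(W)}$ is of trace class for $\beta>0$, and the eigenvectors of $H(W)$ lie in $\Dom H_0\cap L^4$.

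The operator $H(W)$ is also the form sum of its terms, so it does not depend on how the quadratic part is split off. A Bogoliubov transformation preserving $\Dom H_0^{1/2}$ turns $K+V(\frac12m^2\lambda^2)$ into the free Hamiltonian of mass $m$, plus a constant. Thus $H(W)$ is the usual $P(\phi)_2$ Hamiltonian with bare mass $m$ and interaction $W-\frac12m^2\lambda^2$, for any $m>0$.

For $\psi,\chi\in\cD$ and $j\leq2n$, the functional $h\mapsto(\psi|V(h\lambda^j)\chi)$ is given by an $L^2$ function, by (F1). Its $L^1$ norm is at most $C\|\psi\|_\cQ\|\chi\|_\cQ$, by \eqref{first}. By density it is given by an $L^1$ function for all $\psi,\chi\in\cQ$.

\subsection{Locality}

For an open arc $I$, let $\cR(I)$ be the von Neumann algebra generated by the Weyl operators supported in $I$. Let $I_t$ be the $|t|$-neighborhood of $I$. The speed of propagation is at most one \cite{GJ68}:

\smallskip
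(F3) For $A\in\cR(I)$, the operator $\e^{\ii tH(W)}A\e^{-\ii tH(W)}$ belongs to $\cR(I_t)$ and depends only on the restriction of $W$ to $I_t$.

\begin{lemma}\label{local}
Consider two finite mixtures of vector states from $\cQ$ which agree on $\cR(I)$. They give the same expectation to $K_\pm(a)$ and $V(W')$ whenever $a$ and $W'\in\cW$ are supported in $I$.
\end{lemma}

\begin{proof}
The function $V(W')$ is affiliated with $\cR(I)$. It has therefore the same law in the two states, and it is integrable by \eqref{first}. In $K_\pm(a)$, replace $\varpi\pm\phi_x$ by its convolution with a mollifier of small support. The expectations of the resulting forms agree. These forms are uniformly bounded relative to $H_0$, and converge to $K_\pm(a)$ on $\cD_0$, hence on $\Dom H_0^{1/2}$.
\end{proof}

\subsection{Diffeomorphisms, dilations and Nelson symmetry}

For $\gamma\in\Diff_+(\bS)$ and smooth $a>0$ we define
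\[
(\gamma_*a)\circ\gamma=\gamma_xa,\qquad\cI(a)=\frac1{12\pi}\int_\bS\big(\p_x\sqrt a\big)^2dx .
\]
The following is the diffeomorphism covariance of the free massless field, see \cite{Se,Fl,FH}.

\smallskip
(F4) There is a unitary $\Gamma_\gamma$ preserving $\cD$ such that $\Gamma_\gamma\phi(x)\Gamma_\gamma^*=\phi(\gamma(x))$ and
\begin{equation}\label{diffK}
\Gamma_\gamma\big(K_\pm(a)+\cI(a)\big)\Gamma_\gamma^*=K_\pm(\gamma_*a)+\cI(\gamma_*a).
\end{equation}
The flow of $g\p_x$ is implemented by $\e^{\ii s\Pi(g)}$, where $\Pi(g)=K_+(g)-K_-(g)$.

\smallskip
Since $\ln|\gamma(x)-\gamma(y)|-\ln|x-y|$ tends to $\ln\gamma_x$ on the diagonal, the definition of Wick powers gives
\begin{equation}\label{diffV}
\Gamma_\gamma V(W)\Gamma_\gamma^*=V(\tilde W),\qquad\tilde W(\gamma(x),\cdot)=\gamma_x(x)^{1-D}\,W(x,\cdot).
\end{equation}

On $\bS_L$ we use the same short distance subtractions. Equivalently, if $L=2\pi\ell$, all objects are transported to $\bS$ by dilation, and the Hamiltonian becomes
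\begin{equation}\label{dilation}
H^L(W)\cong\ell^{-1}H\big(\ell^DW(\ell\,\cdot)\big).
\end{equation}
We set $E^L(W)=\inf\spec H^L(W)$. In the free case $\ell E^L(\frac12\lambda^2)$ equals
\[
-\frac1{12}+\frac\ell2+\sum_{k\geq1}\Big(\sqrt{k^2+\ell^2}-k-\frac{\ell^2}{2k}\Big)+\frac{\ell^2}2\ln\ell .
\]
The Abel-Plana formula turns this into the familiar Casimir energy
\begin{equation}\label{casimir}
E^L(\tfrac12\lambda^2)=cL+\frac1{2\pi}\int_\rr\ln\big(1-\e^{-L\sqrt{k^2+1}}\big)dk,
\end{equation}
where $c$ is a numerical constant. Let $Z_0(\beta,L)=\Tr\e^{-\beta H^L(\lambda^2/2)}$. We need Nelson's symmetry on a torus \cite{HK}, see also \cite{GeJ}:

\smallskip
(F5) If $W\in\cW_+$ takes constant values $W_1,\dots,W_k$ on consecutive arcs of $\bS_L$ with lengths $l_1,\dots,l_k$, then
\[
\frac{\Tr\e^{-\beta H^L(W)}}{Z_0(\beta,L)}=\frac{\Tr\big(\e^{-l_1H^\beta(W_1)}\cdots\e^{-l_kH^\beta(W_k)}\big)}{Z_0(L,\beta)} .
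\]
By the Feynman-Kac formula, both sides equal the expectation of $\exp(-\iint\wick{W(x,\phi)-\frac12\phi^2})$ for the Euclidean free field of mass $1$ on $\bS_\beta\times\bS_L$.

\section{Adiabatic limits of interacting states}\label{sec3}

\subsection{Spacetimes}

We consider $M=\rr\times\bS_L$ with a metric written in conformal coordinates,
\[
\e^{2\sigma(t,x)}(-dt^2+dx^2).
\]
Let $P(\lambda)$ be any real polynomial of even degree $2n\geq4$ with positive leading coefficient. It includes the mass term, which may have either sign. The interaction is Wick ordered covariantly, that is with respect to the geodesic distance, which behaves like $\e^\sigma|x-y|$. Taking the volume element into account, the Hamiltonian is
\begin{equation}\label{geom}
H(t)=H^L(W(t)),\qquad W(t,x,\cdot)=\e^{\sigma(t,x)D}P .
\end{equation}
By \eqref{dilation} we may take $L=2\pi$, at the price of changing $P$. We do so whenever $L$ is not displayed.

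\subsection{Cauchy evolution}

Given real smooth functions $a_\pm$ we write $f=\frac12(a_++a_-)$, $g=\frac12(a_+-a_-)$ and
\[
Q(a_+,a_-;W)=K_+(a_+)+K_-(a_-)+V(fW).
\]
This is the energy associated with the vector field $f\p_t+g\p_x$, which is causal and future directed when $a_\pm\geq0$. In particular $Q(1,1;W)=H(W)$. We shall need the dynamics for coefficients which are only Lipschitz.

\begin{proposition}\label{evol}
Let $W(t)\in\cW_+$ have coefficients which are locally Lipschitz on $\rr\times\bS$. There is a unique unitary propagator $U(t,t')$, locally bounded on $\cQ$, such that $\psi(t)=U(t,t')\psi$ solves $\ii\p_t\psi=H(W(t))\psi$ in $\cQ^*$ for $\psi\in\cQ$. Moreover:

\smallskip
i) If $a_\pm\in C^\infty(\rr\times\bS)$, then $\langle Q(a_+,a_-;W)\rangle_{\psi(t)}$ is locally Lipschitz in $t$, with derivative
\begin{equation}\label{balance}
\big\langle Q\big((\p_t-\p_x)a_+,(\p_t+\p_x)a_-;W\big)+V\big(fW_t+gW_x+g_xDW\big)\big\rangle_{\psi(t)} .
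\end{equation}

ii) Let $s\in C^\infty(\bS)$ with $|s_x|<1$. Suppose that $W=\tilde W$ on $\{t_0\leq t\leq s(x)\}$, and let $\psi,\tilde\psi$ be the corresponding solutions with the same data at $t_0$. Then the states $\psi(t)$ and $\tilde\psi(t)$ agree on $\cR(I)$ if $t_0\leq t<s(x)$ for all $x\in I$.
\end{proposition}

From now on a {\em solution} means a solution with values in $\cQ$ and of norm one in $\cH$. In the case \eqref{geom} we associate to it distributions $A_\pm,B_\pm$ and a function $\Theta\in L^\infty_{\rm loc}(\rr;L^1(\bS))$ by
\[
\int aA_\pm dx=\big\langle K_\pm(a)+\tfrac12V(aW)\big\rangle_{\psi(t)},\quad
\int a\Theta\,dx=\langle V(aDW)\rangle_{\psi(t)},\quad B_\pm=A_\pm-\tfrac12\Theta .
\]
Then $\rho=A_++A_-$ and $p=B_++B_-$ are the energy density and the pressure in conformal coordinates, without the state independent terms of the conformal anomaly, and $\Theta=\rho-p$. Formula \eqref{balance} becomes
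\begin{equation}\label{balance2}
\frac d{dt}\sum_\pm\int a_\pm A_\pm dx=\sum_\pm\int A_\pm\,(\p_t\mp\p_x)a_\pm\,dx+\int(f\sigma_t+g\sigma_x+g_x)\,\Theta\,dx .
\end{equation}

\subsection{Vacuum energy}

The {\em vacuum} of a static metric is the ground state of its Hamiltonian. The next result is a periodic version of inequalities in \cite{GRS}.

\begin{proposition}\label{vac}
Set $r(y)=E^L(P)/L$ for $L=2\pi\e^y$. Then $r$ is nondecreasing and has a finite limit $e(P)$ at $+\infty$. For every continuous $\sigma:\bS\to\rr$,
\begin{equation}\label{chess}
H(\e^{\sigma D}P)\geq\int_\bS\e^{2\sigma(x)}r(\sigma(x))\,dx .
\end{equation}
If $\sigma$ is constant, the right hand side is the vacuum energy.
\end{proposition}

The number $e(P)$ is the vacuum energy density in infinite volume. Adding a constant to $P$ changes $H(t)$ by a multiple of the identity, so we can and do assume
\[
(N)\qquad e(P)=0 .
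\]
Then $r\leq0$. Condition $(N)$ is preserved by dilations, because $e(\ell^DP)=\ell^2e(P)$.

\subsection{Energy inequalities}

The classical dominant energy condition says that $A_\pm+vB_\pm\geq0$ for $|v|\leq1$. Here is its quantum version.

\begin{theorem}\label{qei}
Assume $(N)$ and let $\sigma\in C^\infty(M)$ be arbitrary. For every solution, every $v\in\,]-1,1]$ and every real $z\in C_{\rm c}^\infty(M)$,
\begin{equation}\label{eqei}
\iint z^2(A_\pm+vB_\pm)\,dtdx\geq-\frac1{12\pi(1+v)}\iint\Big((z_x\pm vz_t)^2+\frac{c_0}{L^2}z^2\Big)dtdx,
\end{equation}
where $c_0$ is a numerical constant. The term containing $c_0$ can be omitted if $z$ is supported over an arc of length at most $L/2$.
\end{theorem}

For $v=0$ the constant is the one found in \cite{Fl} for the free massless field. Summing over the two signs gives lower bounds on $\rho+vp$.

\subsection{Adiabatic limits}

We say that the metric varies on the scale $T>0$ if, for some $\Lambda>0$,
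\[
(H)\qquad L\geq T,\qquad\sigma_t=0\hbox{ for }|t|\geq T,\qquad|\p^\alpha\sigma|\leq\Lambda T^{-|\alpha|}\hbox{ for }|\alpha|\leq2,
\]
with $\sigma$ smooth. The total change of the metric need not be small. Robertson-Walker metrics $\sigma=\sigma_0(t/T)$ are examples, for all $L\geq T$. The energy of a solution above the instantaneous vacuum is
\[
\Delta(t)=\langle H(t)\rangle_{\psi(t)}-\inf\spec H(t).
\]
Our main result is the following theorem, proved in Subsect. \ref{secadiab}.

\begin{theorem}\label{adiab}
Assume $(H)$. There is a constant $C$, depending only on $\Lambda$ and not on $P$, $L$ or $T$, with the following properties.

\smallskip
i) Every solution satisfies
\[
\frac{\Delta(T)}L\leq C\Big(\frac{\Delta(-T)}L+\frac1{T^2}\Big).
\]

ii) Suppose that for $t\leq-T$ the function $\sigma$ is constant and $\psi(t)$ is the vacuum. Let $\psi=\psi(2T)$ and $H=H(2T)$. If $I$ is an arc of length at most $T/2$, and $X_1,\dots,X_k\in\cR(I)$ satisfy $\sum_jX_j^*X_j=1$, then
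\[
\sum_j\langle H\rangle_{X_j\psi}\geq\langle H\rangle_\psi-\frac CT ,
\]
where $\langle H\rangle_\chi=+\infty$ for $\chi\notin\cQ$.
\end{theorem}

\begin{remark}
Both statements are uniform in $L$, so the thermodynamic limit can be taken before the adiabatic one. Starting from the vacuum, the limit has minimal energy density by i), and by ii) its energy cannot be lowered by any local operation. These are the usual characterizations of ground states of infinite systems, compare \cite{BKR}. The powers of $T$ are the only ones compatible with \eqref{dilation} for bounds independent of $P$.
\end{remark}

\begin{remark}
One can also take $T\ll L\ll T^2$, so that light does not go around the circle during the process. If $\Delta(-T)=0$, then i) gives
\[
\big\|\mathbf 1_{[\delta,\infty[}\big(H(T)-\inf\spec H(T)\big)\psi(T)\big\|^2\leq\frac{CL}{\delta T^2}\longrightarrow0
\]
for each $\delta>0$. When the final Hamiltonians have a uniform gap, this is norm convergence to the final vacuum, up to a phase.
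\end{remark}

\section{Energy inequalities and the adiabatic theorem}\label{sec4}

\subsection{Proof of Prop. \ref{evol}}

We begin with a commutator formula of the type used in \cite{CJ}.

\begin{lemma}\label{comm}
Let $W\in\cW_+$ have Lipschitz coefficients, let $a_\pm\in C^\infty(\bS)$, and set $H=H(W)$, $Q=Q(a_+,a_-;W)$. For $\psi,\chi\in\Dom|H|^{3/2}$ we have
\[
\ii(H\psi|Q\chi)-\ii(Q\psi|H\chi)=\big(\psi\big|\big[Q(-\p_xa_+,\p_xa_-;W)+V(gW_x+g_xDW)\big]\chi\big).
\]
\end{lemma}

\begin{proof}
Write $Q=K(f)+\Pi(g)+V(fW)$ with $K(f)=K_+(f)+K_-(f)$. We first compute commutators as forms on $\cD_0$.

We have $\ii[K(f),\phi(u)]=\varpi(fu)$. Apply this to Fock ordered powers of a mollified field, and note that the symmetrized vacuum covariance of $\phi$ and $\varpi$ vanishes. The mollifier can then be removed, since only finitely many modes contribute to a matrix element of a Fock ordered monomial on $\cD_0$. The result is
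\[
\ii[K(f),V(W')]=\int f\,\wick{\varpi\,W'_\lambda(x,\phi)}\,dx,\qquad W'\in\cW .
\]
This depends only on the product $fW'$, hence $[K,V(fW)]+[V(W),K(f)]=0$.

Differentiating \eqref{diffV} along the flow of $g\p_x$ gives
\[
\ii[V(W),\Pi(g)]=V\big(gW_x+g_x(D-1)W\big).
\]
This holds for smooth $W$, and extends to Lipschitz $W$ by (F1). The potentials commute with each other. Adding \eqref{chiral} we obtain the formula on $\cD_0$.

Both sides are continuous for the norm $\|H_0\psi\|+\|\psi\|_{L^4}$. The space $\cD_0$ is dense in $\Dom H_0\cap L^4$ for this norm. Indeed $\psi$ is approximated by $\e^{-\epsilon H_0}\psi$, and the latter by $\e^{-\epsilon H_0}\psi_j\in\cD_0$, if $\psi_j\in\cD_0$ tends to $\psi$ in $L^4$. Thus the formula holds for eigenvectors of $H$. Their span is dense in $\Dom|H|^{3/2}$, where both sides are continuous by \eqref{first}.
\end{proof}

We now prove the proposition. We work on a compact time interval, write $H(t)=H(W(t))$, and fix $c$ with $H(t)+c\geq1$.

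{\em Existence.} The argument is that of \cite{Ki}. By \eqref{first}, $H(t)$ is Lipschitz in $B(\cQ,\cQ^*)$, and the norms $\|\psi\|_t=\langle H(t)+c\rangle_\psi^{1/2}$ satisfy $\|\psi\|_t\leq\e^{C|t-t'|}\|\psi\|_{t'}$. Let $U_N$ be the propagator obtained by freezing $H(t)$ at the left endpoints of intervals of length $1/N$. The $U_N$ are uniformly bounded on $\cQ$, and by duality on $\cQ^*$. By Duhamel's formula they converge in $B(\cQ,\cQ^*)$, hence strongly on $\cH$. The limit has the required properties. Uniqueness follows from the conservation of the norm.

{\em Proof of ii).} If $t_0\leq t'\leq t$, then $W(t')=\tilde W(t')$ on $I_{t-t'}$. Applying (F3) step by step, $U_N(t_0,t)AU_N(t,t_0)$ is the same for $W$ and $\tilde W$ when $A\in\cR(I)$. It remains to let $N\to\infty$.

{\em Proof of i).} For almost every $t$ the coefficients of $W$ are differentiable in $L^2(\bS)$, with uniformly bounded difference quotients. By (F1) and \eqref{first}, $H(t):\cQ\to\cQ^*$ is then strongly differentiable with derivative $V(W_t)$. The same applies to $Q(t)=Q(a_+,a_-;W)$.

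Set $J_\epsilon(t)=(1+\epsilon(H(t)+c))^{-1}$ and $\psi_\epsilon=J_\epsilon\psi$. Then $\psi_\epsilon$ is Lipschitz in $\cQ$, we have $\psi_\epsilon(t)\in\Dom|H(t)|^{3/2}$, and almost everywhere
\[
\p_t\psi_\epsilon=-\ii H\psi_\epsilon+r_\epsilon,\qquad r_\epsilon=-\epsilon J_\epsilon V(W_t)\psi_\epsilon .
\]
By Lemma \ref{comm}, the derivative of $\langle Q\rangle_{\psi_\epsilon}$ is the expression \eqref{balance} evaluated on $\psi_\epsilon$, plus $2{\rm Re}(Q\psi_\epsilon|r_\epsilon)$. The maps $\epsilon J_\epsilon:\cQ^*\to\cQ$ are uniformly bounded and tend strongly to $0$. Hence $\psi_\epsilon(t)\to\psi(t)$ and $r_\epsilon(t)\to0$ boundedly in $\cQ$. We integrate in $t$ and conclude by dominated convergence. \qed

\subsection{Proof of Prop. \ref{vac}}

By \eqref{casimir}, both $\beta^{-1}\ln Z_0(\beta,L)$ and
\[
\beta^{-1}\ln Z_0(L,\beta)=-\frac L\beta E^\beta(\tfrac12\lambda^2)-\frac1\beta\sum_{k\in\frac{2\pi}\beta\zz}\ln\big(1-\e^{-L\sqrt{k^2+1}}\big)
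\]
tend to $-E^L(\frac12\lambda^2)$ as $\beta\to\infty$. For piecewise constant $W$, (F5) therefore gives
\begin{equation}\label{nelson}
E^L(W)=-\lim_{\beta\to\infty}\beta^{-1}\ln\Tr\big(\e^{-l_1H^\beta(W_1)}\cdots\e^{-l_kH^\beta(W_k)}\big).
\end{equation}
Since $(\Tr\e^{-LH^\beta(P)})^{1/L}$ is nonincreasing in $L$, the ratio $E^L(P)/L$ is nondecreasing. It is bounded above for $L\geq1$, as one sees by using the free vacuum of mass $1$ as a trial state.

H\"older's inequality for traces, with exponents $L/l_j$, and \eqref{nelson} give
\[
E^L(W)\geq\sum_j\frac{l_j}LE^L(W_j).
\]
For constant $y$ we have $E^{2\pi}(\e^{yD}P)=2\pi\e^{2y}r(y)$ by \eqref{dilation}. This proves \eqref{chess} for piecewise constant $\sigma$. The general case follows because $E^{2\pi}(W)$ is continuous for the sup norm of the coefficients, by \eqref{first}. \qed

\subsection{The energy inequality at a fixed time}

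For smooth $a_\pm\geq0$ on $\bS$ we define
\[
m(a_+,a_-)=\inf_{\sigma,\psi}\big\langle Q(a_+,a_-;\e^{\sigma D}P)\big\rangle_\psi\in[-\infty,+\infty[ .
\]
The infimum is over unit vectors $\psi\in\cQ$ and over {\em all} continuous $\sigma:\bS\to\rr$. By density it is enough to take $\psi\in\cD$ and $\sigma$ smooth. As an infimum of linear functions, $m$ is positively homogeneous, superadditive and upper semicontinuous on $C^\infty(\bS)^2$.

We fix smooth real functions $\chi_1,\chi_2,\chi_3$, supported in arcs of length $\pi$, with $\sum_j\chi_j^2=1$. We set $c_1=\sup\sum_j(\p_x\chi_j)^2$ and $c_0=4\pi^2c_1$.

\begin{lemma}\label{finite}
Under $(N)$ we have $m(1,1)>-\infty$.
\end{lemma}

\begin{proof}
Fix a smooth $\sigma$, let $\chi$ be one of the $\chi_j$, and set $a=\chi^2+\delta$ with $\delta>0$. Put $\alpha=2\pi/\int a^{-1}dx$ and choose $\gamma$ with $\gamma_x=\alpha/a$, so that $\gamma_*a=\alpha$. By \eqref{diffK} and \eqref{diffV},
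\[
\Gamma_\gamma\big(Q(a,a;\e^{\sigma D}P)+2\cI(a)\big)\Gamma_\gamma^*=\alpha H(\e^{\tilde\sigma D}P),\qquad\tilde\sigma\circ\gamma=\sigma+\ln(a/\alpha).
\]
Using \eqref{chess} and changing variables, we get
\[
Q(a,a;\e^{\sigma D}P)+2\cI(a)\geq\int_\bS a\,\e^{2\sigma}\,r\big(\sigma+\ln(a/\alpha)\big)dx .
\]
Since $\chi$ vanishes on half of the circle, $\alpha\leq2\delta$ and $a/\alpha\geq\frac12$. So the factor $r$ stays bounded as $\delta\to0$. It tends to $0$ where $\chi\neq0$, by $(N)$, while $a$ tends to $0$ where $\chi=0$. The integral thus tends to $0$.

As $\cI(\chi^2+\delta)\leq\frac1{12\pi}\int\chi_x^2dx$, we obtain $m(\chi^2,\chi^2)\geq-\frac1{6\pi}\int\chi_x^2dx$. We then sum over $j$.
\end{proof}

The next lemma is the central point of the paper. The interaction couples the two chiralities, but after minimizing over $\sigma$ they can again be transformed independently.

\begin{lemma}\label{invariance}
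The function $\tilde m(a_+,a_-)=m(a_+,a_-)+\cI(a_+)+\cI(a_-)$, defined for $a_\pm>0$, satisfies
\[
\tilde m(\gamma_*a_+,\eta_*a_-)=\tilde m(a_+,a_-)\quad\hbox{for all }\gamma,\eta\in\Diff_+(\bS).
\]
\end{lemma}

\begin{proof}
The pairs $(\gamma,\eta)$ for which this holds for all $a_\pm$ form a group $G$. By \eqref{diffV}, $\Gamma_\gamma$ maps $V(f\e^{\sigma D}P)$ to $V((\gamma_*f)\e^{\tilde\sigma D}P)$, where $\tilde\sigma\circ\gamma=\sigma-\ln\gamma_x$. Together with \eqref{diffK} this shows that $(\gamma,\gamma)\in G$.

Now fix $a_\pm>0$, a smooth $\sigma$ and a unit vector $\psi\in\cQ$. Extend $a_\pm$ to $\rr\times\bS$ as $a_\pm(x\pm t)$. Since $f>|g|$, the transport equation
\[
f\sigma_t+g\sigma_x+g_x=0
\]
has a global smooth solution equal to the given $\sigma$ at $t=0$. We let $\psi$ evolve in this metric. By \eqref{balance2} the expectation of $Q$ is constant in time. Therefore
\[
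m(a_+,a_-)\geq m\big(a_+(\cdot+t),a_-(\cdot-t)\big),\quad t\in\rr,
\]
and equality follows by changing $t$ into $-t$. Combining this with diagonal rotations, we see that $({\rm id},\eta)\in G$ for every rotation $\eta$.

The subgroup $\{\eta:({\rm id},\eta)\in G\}$ is thus nontrivial. It is normal in $\Diff_+(\bS)$, because $G$ contains the diagonal. By Herman's theorem \cite{He}, $\Diff_+(\bS)$ is a simple group. So this subgroup is all of $\Diff_+(\bS)$, and $G$ is the full product.
\end{proof}

\begin{proposition}\label{flat}
Assume $(N)$. For real $u_\pm\in C^\infty(\bS)$,
\[
m(u_+^2,u_-^2)\geq-\frac1{12\pi}\sum_\pm\int_\bS\big((\p_xu_\pm)^2+c_1u_\pm^2\big)dx .
\]
The term containing $c_1$ can be omitted if each of $u_+,u_-$ has a zero.
\end{proposition}

\begin{proof}
Suppose first that $u_+$ and $u_-$ have zeros. Then $\int(u_\pm^2+\delta)^{-1}dx$ tends to $+\infty$ as $\delta\to0$. For $\alpha>0$ we can therefore choose $\delta_\pm>0$, tending to $0$ with $\alpha$, such that $a_\pm=u_\pm^2+\delta_\pm$ satisfy $\int a_\pm^{-1}dx=2\pi/\alpha$.

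Each $a_\pm$ is mapped to the constant $\alpha$ by a diffeomorphism. By Lemma \ref{invariance},
\[
m(a_+,a_-)=\alpha\,m(1,1)-\cI(a_+)-\cI(a_-)\geq\alpha\,m(1,1)-\frac1{12\pi}\sum_\pm\int(\p_xu_\pm)^2dx .
\]
We let $\alpha\to0$, using Lemma \ref{finite} and upper semicontinuity.

In general we apply this to $\chi_ju_\pm$ and sum over $j$, noting that $\sum_j(\p_x(\chi_ju))^2\leq u_x^2+c_1u^2$.
\end{proof}

\subsection{Tilted Cauchy surfaces}

Prop. \ref{flat} controls the densities of energy and momentum. To reach the pressure we need the flux through tilted surfaces.

We fix a smooth $\sigma$ and a solution $\psi$. Let $s\in C^\infty(\bS)$ with $|s_x|<1$, and let $t_0<\min s$. For $a\in C^\infty(\bS)$, extended to $\rr\times\bS$ as $a(x+t)$, we define the flux through $\Sigma=\{t=s(x)\}$ by
\begin{equation}\label{defflux}
F_s(a)=\int aA_+dx\Big|_{t=t_0}+\frac12\iint_{t_0<t<s(x)}\big(a(\sigma_t+\sigma_x)+a_x\big)\Theta\,dtdx .
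\end{equation}

\begin{lemma}\label{flux}
Assume $(N)$. If $u\in C^\infty(\bS)$ is real and has a zero, then $F_s(u^2)\geq-\frac1{12\pi}\int_\bS u_x^2\,dx$.
\end{lemma}

\begin{proof}
Let $a=u^2+\delta$ with $\delta>0$. We define a new metric by setting $\tilde\sigma=\sigma$ for $t\leq s(x)$, and by requiring that for $t\geq s(x)$
\[
\tilde\sigma+\tfrac12\ln a(x+t)\quad\hbox{is constant along the lines }x-t={\rm const}.
\]
Each of these lines meets $\Sigma$ exactly once, and transversally. So $\tilde\sigma$ is well defined and locally Lipschitz, and $a(\tilde\sigma_t+\tilde\sigma_x)+a_x=0$ above $\Sigma$.

Let $\tilde\psi$ be the solution in this metric with $\tilde\psi(t_0)=\psi(t_0)$. By Prop. \ref{evol} ii) and Lemma \ref{local} we have $\tilde\Theta=\Theta$ below $\Sigma$. Integrating \eqref{balance2} with $(a_+,a_-)=(a,0)$ from $t_0$ to $t_1>\max s$, we find
\[
F_s(a)=\big\langle Q\big(a(\cdot+t_1),0;\e^{\tilde\sigma(t_1)D}P\big)\big\rangle_{\tilde\psi(t_1)}\geq m(u^2,0)+\delta\,m(1,0).
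\]
By Prop. \ref{flat}, $m(1,0)$ is finite and $m(u^2,0)\geq-\frac1{12\pi}\int u_x^2dx$. Since $F_s$ is linear, we can let $\delta\to0$.
\end{proof}

\noindent{\bf Proof of Thm. \ref{qei}.}
The inequality is invariant under dilations, so we take $L=2\pi$. By reflection in $x$ it suffices to treat the upper sign, and by continuity we may assume $|v|<1$. Replacing $z$ by $\chi_jz$ and summing over $j$ reduces the proof to the case where $z$ is supported over an arc $I$ of length at most $\pi$. We then choose $s\in C^\infty(\bS)$ with $|s_x|<1$ and $s_x=v$ on $I$.

The map $x\mapsto x+s(x)$ is a diffeomorphism of $\bS$. We can therefore define $u^\tau\in C^\infty(\bS)$, for $\tau\in\rr$, by
\[
u^\tau\big(x+\tau+s(x)\big)=z\big(\tau+s(x),x\big).
\]
Each $u^\tau$ has a zero, and $u^\tau=0$ for large $|\tau|$. Set
\[
b(t,x)=\int_{t-s(x)}^\infty u^\tau(x+t)^2d\tau,\qquad b_1(t,x)=\int_{t-s(x)}^\infty\p_x\big(u^\tau(x+t)^2\big)d\tau .
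\]
Then $b$ vanishes for large $t$, and $b_t=b_1-z^2$, $b_x=b_1+vz^2$.

We integrate \eqref{balance2} with $(a_+,a_-)=(b,0)$, from a sufficiently negative $t_0$ to $+\infty$. Since $(1+v)A_+-\frac v2\Theta=A_++vB_+$, we obtain
\[
\iint z^2(A_++vB_+)=\int bA_+dx\Big|_{t=t_0}+\frac12\iint_{t>t_0}\big(b(\sigma_t+\sigma_x)+b_1\big)\Theta .
\]
By Fubini's theorem and \eqref{defflux}, the right hand side equals $\int F_{s+\tau}((u^\tau)^2)d\tau$. By Lemma \ref{flux} it is at least
\[
-\frac1{12\pi}\int d\tau\int_\bS(u^\tau_x)^2dx=-\frac1{12\pi(1+v)}\iint(z_x+vz_t)^2dtdx .
\]
This proves the theorem. \qed

\subsection{Adiabatic theorem}\label{secadiab}

The statements of Thm. \ref{adiab} are invariant under dilations. We thus take $L=2\pi$, so that $T\leq2\pi$, and assume $(N)$. In this subsection $C$ denotes constants depending only on $\Lambda$. The following weighted estimate is the quantum analogue of the conservation theorem of \cite{Ha}.

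\begin{proposition}\label{hawking}
Assume $(H)$ and $(N)$. Let $w\in C^\infty(\bS)$ be positive with $|\p_x^jw|\leq\Lambda T^{-j}w$ for $j=1,2$, and set $E_w(t)=\int w\rho\,dx$. There is $\kappa_0>0$, depending only on $\Lambda$, such that every solution satisfies
\[
\kappa_0E_w(2T)\leq E_w(-2T)+CT^{-2}\int_\bS w\,dx .
\]
\end{proposition}

\begin{proof}
Choose $\zeta_0\in C_{\rm c}^\infty(]-2,2[)$ with $\zeta_0\geq0$ and $\zeta_0^2=3\Lambda+1$ on $[-1,1]$. Set
\[
\zeta(t)=T^{-\frac12}\zeta_0(t/T),\qquad\kappa(t)=\exp\Big(-\int_{-2T}^t\Big(\zeta(t')^2+\frac{\Lambda+1}T\Big)dt'\Big).
\]
The number $\kappa_0=\kappa(2T)$ depends only on $\Lambda$. Define nonnegative functions $u_\pm,z_1,z_2$ by
\[
u_\pm^2=\kappa\Big(\frac{\Lambda+1}Tw\pm w_x\Big),\qquad z_1^2=\tfrac12\kappa w(\zeta^2+\sigma_t),\qquad z_2^2=\tfrac12\kappa w(\zeta^2-3\sigma_t).
\]
We have $u_\pm^2\geq\kappa w/T$. For $|t|\leq T$ we have $z_j^2\geq\kappa w/2T$, while $z_j=(\kappa w/2)^{1/2}\zeta$ for $|t|\geq T$. So all these functions are smooth, and $z_1,z_2$ are supported in $\{|t|<2T\}$. By $(H)$, each of them, say $h$, satisfies
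\begin{equation}\label{weights}
h^2+h_t^2+h_x^2\leq CT^{-3}w\quad\hbox{for }|t|\leq2T .
\end{equation}

We apply \eqref{balance2} with $a_+=a_-=\kappa w$, and use $\Theta=\sum_\pm(A_\pm-B_\pm)$. This gives
\[
-\frac d{dt}(\kappa E_w)=\sum_\pm\int_\bS\Big(u_\pm^2A_\pm+z_1^2\big(A_\pm+\tfrac12B_\pm\big)+z_2^2\big(A_\pm-\tfrac12B_\pm\big)\Big)dx .
\]
We integrate over $[-2T,2T]$. The first term is bounded below by Prop. \ref{flat}, and the other two by Thm. \ref{qei} with $v=\frac12$ and $v=-\frac12$. In view of \eqref{weights}, the total is at least $-CT^{-2}\int w\,dx$.
\end{proof}

\noindent{\bf Proof of Thm. \ref{adiab}.}
Prop. \ref{flat} gives $H(t)\geq-c_1/3$ for all $t$. We also need an upper bound on the initial vacuum energy.

Let $\theta$ be smooth, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,+\infty[$. The function $\theta(t/T)\sigma(-T,x)$ satisfies $(H)$ with a larger $\Lambda$. In this auxiliary metric we start from the vacuum of $H(P)$, whose energy is $2\pi r(0)\leq0$. Prop. \ref{hawking} with $w=1$ shows that
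\[
\inf\spec H(-T)\leq CT^{-2}.
\]
Applying Prop. \ref{hawking} with $w=1$ to the original metric, we now get
\[
\Delta(T)\leq\kappa_0^{-1}\big(\Delta(-T)+CT^{-2}\big)+c_1/3 .
\]
Since $T\leq2\pi$, this proves i).

To prove ii), let $d$ be the function $({\rm dist}(x,I)-T/2)_+$ mollified on the scale $T/4$, and let $w=\e^{-d/T}$. Then $w=1$ near $\overline I$ and $\int w\,dx\leq CT$. After increasing $\Lambda$, the weight $w$ satisfies the hypothesis of Prop. \ref{hawking}.

The initial vacuum is rotation invariant, being a simple ground state. Its energy density is therefore constant, and it is nonpositive by Prop. \ref{vac}. Hence $E_w(-2T)\leq0$. With $W=W(2T)$, Prop. \ref{hawking} and Prop. \ref{flat} give respectively
\[
\langle Q(w,w;W)\rangle_\psi\leq C/T,\qquad Q(w,w;W)\geq-C/T .
\]

We may assume that all $X_j\psi$ belong to $\cQ$. The states $\psi$ and $\sum_j\langle\,\cdot\,\rangle_{X_j\psi}$ agree on $\cR(\bS\setminus\overline I)$. By Lemma \ref{local} they give the same expectation to $Q(1-w,1-w;W)$. Therefore
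\[
\sum_j\langle H\rangle_{X_j\psi}-\langle H\rangle_\psi=\sum_j\langle Q(w,w;W)\rangle_{X_j\psi}-\langle Q(w,w;W)\rangle_\psi\geq-\frac{2C}T ,
\]
which is ii). \qed

\section{Further results}\label{sec5}

\subsection{Thermal states in an expanding universe}

Our estimates are affine in the state, so they apply to mixed states of finite energy, in particular to Gibbs states. Already for free fields the adiabatic limit of a KMS state need not be a KMS state \cite{DG}. We show that, for any interaction, its energy density obeys exactly the bounds which the dominant energy condition imposes on classical matter.

\begin{proposition}\label{thermal}
Assume $(N)$ and $L\geq T$. Let $\sigma=\sigma_0(t/T)$, where $\sigma_0$ is smooth and nondecreasing, equal to $0$ on $]-\infty,-1]$ and to $\ln R$ on $[1,+\infty[$. Let $\varepsilon(t)=L^{-1}\e^{-2\sigma(t)}\langle H(t)\rangle$ be the mean proper energy density of a state of finite energy. For each $\delta>0$ there is $C$, depending only on $\delta$ and $\sigma_0$, such that
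\[
\e^{-\delta}R^{-2}\varepsilon(-T)-CT^{-2}\leq\varepsilon(T)\leq\e^{\delta}\varepsilon(-T)+CT^{-2}.
\]
\end{proposition}

\begin{proof}
Let $E=\langle H(t)\rangle$, so that $E_t=\sigma_t\int(\rho-p)dx$. Take $\zeta$ as in the proof of Prop. \ref{hawking}, with $\zeta^2>\sigma_t$ on $[-T,T]$. Put $\eta=\delta/\int\zeta^2dt$, which does not depend on $T$.

For $\kappa=\exp(-2\sigma-\eta\int_{-\infty}^t\zeta^2)$ we have
\[
-\p_t(\kappa E)=\kappa\int\Big(\big(\sigma_t+\tfrac13\eta\zeta^2\big)(\rho+p)+\tfrac23\eta\zeta^2\big(\rho-\tfrac12p\big)\Big)dx .
\]
For $\kappa=\exp(\eta\int_{-\infty}^t\zeta^2)$ and $v=(1+\eta)^{-1}$ we have
\[
\p_t(\kappa E)=\frac\kappa{1+v}\int\Big((2\sigma_t+\eta\zeta^2)(\rho-vp)+v\eta(\zeta^2-\sigma_t)(\rho+p)\Big)dx .
\]
All four weights have the form $T^{-1}h(t/T)^2$ with $h\in C_{\rm c}^\infty(\rr)$ independent of $T$. By Thm. \ref{qei}, the time integrals of both right hand sides are at least $-CLT^{-2}$. This gives the upper and the lower bound respectively.
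\end{proof}

\subsection{The Hadamard condition}

A quasi-free state $\Omega$ of a free field is Hadamard if and only if the vector valued distribution $\phi(\cdot)\Omega$ has its wave front set in the cone of positive frequencies \cite{SVW}. In this form the condition makes sense for interacting fields. We prove it for the evolved vacuum, and here the couplings may vary as well as the metric.

\begin{theorem}\label{hadamard}
Let $W(t)\in\cW_+$ have coefficients in $C^\infty(\rr\times\bS)$, independent of $(t,x)$ for $t\leq t_0$. Let $\psi(t)$ be the solution which is the vacuum for $t\leq t_0$. For $j\leq2n$,
\[
\Psi_j(h)=\int U(t_0,t)V\big(h(t,\cdot)\lambda^j\big)\psi(t)\,dt,\qquad h\in C_{\rm c}^\infty(\rr\times\bS),
\]
is a distribution with values in $\cH$. Its wave front set is contained in $\{k_0\geq|k_1|\}$, where $(k_0,k_1)$ is dual to $(t,x)$.
\end{theorem}

\begin{proof}
Fix $|v|<1$ and set $\psi^v(t)=\e^{\ii vt\Pi(1)}\psi(t)$. It solves the Schr\"odinger equation for
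\[
H^v(t)=K-v\Pi(1)+V\big(W(t,\cdot-vt)\big).
\]
Since $\pm\Pi(1)\leq H_0$, the argument for \eqref{first} shows that $H^v(t)$ is a smooth family of closed semibounded forms with domain $\cQ$. Its propagator $U^v$ is locally bounded on $\cQ$. On a compact time interval we may add a constant and assume $H^v\geq1$.

We first show that $\psi^v\in C^\infty(\rr;\cQ)$. Let $F$ be Lipschitz with values in $\cQ^*$ and vanish for $t\leq t_1$. The solution of $(\p_t+\ii H^v)\chi=F$ vanishing for $t\leq t_1$ is
\[
GF(t)=-\ii H^v(t)^{-1}F(t)+\ii\int_{t_1}^tU^v(t,t')\,\p_{t'}\big(H^v(t')^{-1}F(t')\big)dt' .
\]
Hence $\|GF(t)\|_\cQ\leq C\int_{t_1}^t\|\p_tF\|_{\cQ^*}dt'$. Now let $F$ be smooth and let $J$ denote integration from $t_1$. By this bound, the Volterra equation
\[
y=G\Big(\p_t^NF-\ii\sum_{k=1}^N\binom Nk(\p_t^kH^v)J^ky\Big)
\]
can be solved by iteration in $L^\infty_{\rm loc}(\rr;\cQ)$. The $N$-th derivative of $(\p_t+\ii H^v)J^Ny-F$ vanishes, so $GF=J^Ny$. As $N$ is arbitrary, $GF$ is smooth in $\cQ$.

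For $t\leq t_0$, $\psi^v$ is a fixed vector times a smooth phase. Let $\theta$ be smooth, with $\theta=0$ for $t\leq t_0-1$ and $\theta=1$ for $t\geq t_0$. Then $\theta\psi^v=G(\theta_t\psi^v)$, which proves the claim.

Up to a unitary factor we can now write
\[
\Psi_j\big(h\,\e^{-\ii(k_0t+k_1x)}\big)=\int\e^{\ii\nu t}U^v(t_0,t)F(t)\,dt,\qquad\nu=vk_1-k_0,
\]
where $F(t)=V\big(h(t,x-vt)\e^{-\ii k_1x}\lambda^j\big)\psi^v(t)$. By \eqref{first}, $F$ is bounded in $C_{\rm c}^\infty(\rr;\cQ^*)$ uniformly in $k_1$.

For $\nu\geq0$, an integration by parts replaces $F$ by $\ii\p_t((H^v+\nu)^{-1}F)$. The resolvent is $O((1+\nu)^{-1})$ on $\cQ^*$, and uniformly bounded from $\cQ^*$ to $\cQ$. The same holds for its time derivatives. One integration by parts, with $v=k_0=k_1=0$, gives $\|\Psi_j(h)\|\leq C\|h\|_{C^1}$ for $h$ supported in a fixed compact set. After $N+1$ integrations by parts the integral is $O((1+\nu)^{-N})$ in $\cH$.

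Finally, every direction with $k_0<|k_1|$ has a conic neighborhood on which $\nu\geq c(|k_0|+|k_1|)$, for a suitable $|v|<1$ and $c>0$.
\end{proof}

\end{document}
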